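\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\D}[2]{\mathbb{D}\!\left(#1\middle\|#2\right)}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\unif}{\rho_{\mathrm{unif}}}
\newcommand{\Cq}{C_{\mathrm{qck}}}

\begin{document}
\title{The covert and secret key capacity of classical-quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two parties who must remain undetected can generate on the order of $\sqrt T$ secret bits from $T$ uses of a noisy channel. For classical-quantum channels, Tahmasbi and Bloch proved two lower bounds on the optimal constant. One requires the receiver to have a better channel than the adversary, and the other requires their noises to be independent when nothing is sent. We characterize the constant for finite-dimensional binary-input channels by a regularized formula that allows two-way public discussion. With independent noises, the constant equals the covert communication capacity and is achieved without an initial key. With arbitrarily correlated noises, each transmitted pulse yields at least the regularized relative entropy between the receiver's pulse state and the linear span of the states to which the adversary can steer his noise. This bound is tight in the limit where the adversary has an accurate independent detector, and it is exact and single-letter beyond a finite accuracy when the receiver is classical. Against a detector of any accuracy, we give a necessary and sufficient condition for secrecy to cost nothing.
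\end{abstract}
\maketitle

\section{Introduction}

A covert protocol hides the fact that it is being run. Over a noisy channel, this forces the transmitter to stay silent in almost every time slot, and $T$ channel uses then carry on the order of $\sqrt T$ bits~\cite{BGT,Bloch,WWZ}. Unless the receiver's channel is better than the adversary's, covert communication also consumes a secret key. It is therefore natural to ask how fast such a key can be replenished covertly.

Tahmasbi and Bloch~\cite{TB} formulated this question for a classical-quantum (cq) channel assisted by a public channel whose messages must look uniform and independent of the adversary's observations. Their Theorem~1 gives two lower bounds on the covert and secret key capacity. In both, the receiver measures each output in a fixed basis. The forward bound is positive only if his channel is the better one. The reverse bound applies only if, in the absence of a pulse, his outcome is independent of the adversary's system. Kimelfeld, Bash, and Pereg~\cite{KBP} later sharpened the forward bound in a model without a public channel, building on the covert communication capacity of cq-channels~\cite{Wang,Bullock}. For classical channels with independent outputs, the key capacity was found in~\cite{TBc}. To our knowledge, the quantum reverse bound has been neither improved nor matched by a converse, and it has had no counterpart for correlated noise.

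We proceed in three steps. We first show that the capacity is a fixed multiple of a key yield per pulse, in which each nat of detectability costs one nat of key (Theorem~\ref{th:general}). This is an analogue of capacity per unit cost~\cite{Verdu,DPW}. As in~\cite{AS}, pulses are placed in secret slots, but here almost all the key that selects the slots is recovered afterwards. The receiver can thus measure groups of pulses jointly, while the adversary detects them no better than independent pulses.

We then bound the yield for arbitrary noise correlations (Theorem~\ref{th:bounds}). The receiver runs a sequential test whose outcome, in the absence of pulses, is exactly independent of the adversary. The bounds match for independent noises and for several larger classes of channels.

Finally, we show that the new lower bound is optimal against an adversary with a good detector (Theorem~\ref{th:strong}). The converse replaces her by an auxiliary eavesdropper, an idea due to Gohari and Anantharam~\cite{GA}. Our auxiliary eavesdropper is quantum and is obtained through a linear map that need not be positive.

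\section{Notation}

Hilbert spaces are finite-dimensional, classical variables take finitely many values, logarithms are natural, and $[n]=\{1,\dots,n\}$. We write $\HH$, $\II$, and $\mathbb D$ for the von Neumann entropy, mutual information, and relative entropy, $h_b$ for the binary entropy, and $\unif$ for a uniform classical state. For $\tau\succ0$ and Hermitian $X$, the Bogoliubov--Kubo--Mori form is
\begin{equation}
g_\tau(X)=\int_0^\infty \tr\left[X(\tau+s)^{-1}X(\tau+s)^{-1}\right]ds .
\end{equation}
Given states $\rho_0$ and $\rho_1$, we set $\rho_p=(1-p)\rho_0+p\rho_1$. If $X$ is Bernoulli$(p)$ and $B$ is in the state $\rho_X$, then
\begin{equation}\label{eq:holevo}
\II(X;B)=p\,\D{\rho_1}{\rho_0}-\D{\rho_p}{\rho_0}
\end{equation}
whenever $\D{\rho_1}{\rho_0}<\infty$, and in that case $\D{\rho_p}{\rho_0}=\frac{p^2}{2}g_{\rho_0}(\rho_1-\rho_0)+O(p^3)$. Standard results used by name can be found in~\cite{Hayashi,CK}.

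\section{Framework for covert and secret key generation}

Alice sends $x\in\{0,1\}$ over a known memoryless cq-channel $x\mapsto\rho_x^{BE}$, whose outputs go to Bob and Eve. The symbol $0$ is innocent, and we call the symbol $1$ a pulse. We put $\sigma=\rho_0^E$. As in~\cite{TB}, we assume that $\rho_1^E\ne\sigma$ and that $\rho_1^E$ is supported on the support of $\sigma$. We also assume that $\rho_1^B$ is supported on the support of $\rho_0^B$, since otherwise the forward bound of~\cite{TB} is already infinite. After restricting the spaces, $\sigma$ and $\rho_0^B$ are invertible. Let
\begin{equation}
D_B=\D{\rho_1^B}{\rho_0^B},\qquad D_E=\D{\rho_1^E}{\sigma},\qquad \eta=g_\sigma(\rho_1^E-\sigma).
\end{equation}

In a protocol of length $T$, Alice and Bob start with a shared uniform \emph{seed} $R$ of $r$ nats. Alice is classical and has local randomness, and each input may depend on everything she holds. Bob may store his systems and apply any local quantum operation. Before, between, and after the channel uses, they exchange finitely many public messages, whose senders and alphabets are fixed in advance. The transcript is denoted by $W$ and Eve's systems by $\bE$. The parties output keys $K^A$ and $K^B$ of $\ell$ nats. Following~\cite{TB}, this is an $(\epsilon,\delta,\mu)$-protocol if
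\begin{equation}
\Pr[K^A\ne K^B]\le\epsilon,\qquad
\D{\rho^{K^AW\bE}}{\unif\otimes\rho^{W\bE}}\le\delta,\qquad
\D{\rho^{W\bE}}{\unif\otimes\sigma^{\otimes T}}\le\mu .
\end{equation}
Fix a bounded sequence $\mu_T$ with $T\mu_T/\log^4T\to\infty$. It may vanish or stay constant, and the results do not depend on it. A throughput $\Theta$ is achievable if there are $(\epsilon_T,\delta_T,\mu_T)$-protocols with
\begin{equation}\label{eq:def}
\epsilon_T,\delta_T\to0,\qquad \epsilon_Tr_T=o\big(\sqrt{T\mu_T}\big),\qquad
\liminf_{T\to\infty}\frac{\ell_T-r_T}{\sqrt{T\mu_T}}\ge\Theta .
\end{equation}
The covert and secret key capacity $\Cq$ is the supremum of achievable throughputs.

This differs from~\cite{TB} in three ways. First, the growth condition on $T\mu_T$ replaces the requirement $\ell_T=\omega(\log T)$. Our converses use only $T\mu_T\to\infty$. Second, the middle condition in~\eqref{eq:def} is added to ensure that the expected amount of seed lost to errors is negligible. Lemma~\ref{lm:anyseed} shows that the upper bound $\sqrt{2/\eta}\,D_B$ holds without it. Third, the formal model of~\cite{TB} lets only Bob use the public channel. All our results hold both in that model and with two-way discussion, provided the same convention is used in~\eqref{eq:kappa} below.

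\section{Covert and secret key capacity of a known cq-channel}

A \emph{block protocol} $\Pi$ is a protocol of any finite length $k$, without a seed, at the end of which Bob outputs a classical variable $S$. It need not be reliable, secret, or covert. Let $F\in\cF$ be its transcript, $A$ Alice's complete record including $F$, and $w(\Pi)$ the expected number of pulses. Define
\begin{equation}\label{eq:kappa}
V(\Pi)=\II(S;A|F)-\II(S;\bE|F)-\D{\rho^{F\bE}}{\unif\otimes\sigma^{\otimes k}},
\qquad \kappa=\sup_{\Pi:\,w(\Pi)>0}\frac{V(\Pi)}{w(\Pi)} .
\end{equation}
The first two terms form the usual key rate~\cite{DW}, and the third is the detectability of $\Pi$. The correlations of the innocent noise enter through the real vector space
\begin{equation}
\cL=\left\{\tr_E\left[(I\otimes O)\rho_0^{BE}\right]:\ O=O^\dagger\right\}.
\end{equation}
This is the span of the states to which Eve can steer Bob's system when no pulse is sent. It contains $\rho_0^B$, and it is one-dimensional exactly when $\rho_0^{BE}$ is a product state.

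\begin{theorem}\label{th:general}
For every channel as above, $\Cq=\sqrt{2/\eta}\;\kappa$. A seed of $O(\log^2T)$ nats suffices, and no seed is needed if $\rho_1^B\notin\cL$.
\end{theorem}

The proof is in Appendix~\ref{app:general}. To evaluate $\kappa$, let $\mathcal S_k$ be the set of density operators in $\cL^{\otimes k}$, and let
\begin{equation}
D_k=\min_{\tau\in\mathcal S_k}\D{(\rho_1^B)^{\otimes k}}{\tau},\qquad
D_\star=\lim_{k\to\infty}\frac{D_k}{k}=\inf_k\frac{D_k}{k}.
\end{equation}
The limit exists by subadditivity. The next two results are proved in Appendix~\ref{app:bounds}.

\begin{theorem}\label{th:bounds}
For every channel as above,
\begin{equation}
\max\{D_\star,\ D_B-D_E\}\le\kappa\le
\inf_\Lambda\left[\D{\rho_1^{BJ}}{\rho_0^{BJ}}-\D{\rho_1^J}{\rho_0^J}\right]\le D_B ,
\end{equation}
where $\Lambda$ ranges over quantum channels from $E$ to any system $J$ and $\rho_x^{BJ}=(\id\otimes\Lambda)(\rho_x^{BE})$.
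\end{theorem}

\begin{proposition}\label{pr:star}
(a) We have $0\le D_k/k-D_\star=O(k^{-1}\log k)$. If $B$ is classical, then $D_\star=D_1$.

(b) We have $D_\star>0$ if and only if $\rho_1^B\notin\cL$.

(c) Let $G_t=(\rho_0^B)^{-(1+it)/2}\rho_1^B(\rho_0^B)^{-(1-it)/2}$. Then $D_\star=D_B$ if and only if
\begin{equation}\label{eq:free}
\tr_B\left[(G_t\otimes I)\rho_0^{BE}\right]=\sigma\qquad\text{for all }t\in\mathbb R .
\end{equation}
\end{proposition}

Part (a) is an instance of the approximation theory of Fang, Fawzi, and Fawzi~\cite{FFF}, and part (c) is closely related to the additivity criterion of Beigi, Rubboli, and Tomamichel~\cite{BRT}. For a classical channel,~\eqref{eq:free} says that, under the innocent input, Bob's likelihood ratio has conditional \emph{mean} one given Eve's output. This is much weaker than independence.

\begin{corollary}\label{cor}
(i) If~\eqref{eq:free} holds, and in particular if $\rho_0^{BE}=\rho_0^B\otimes\rho_0^E$, then
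\begin{equation}\label{eq:main}
\Cq=\sqrt{2/\eta}\;D_B ,
\end{equation}
and this is achieved without a seed and with public messages from Bob only.

(ii) Suppose that $\rho_x^{BE}=\sum_jP_x(j)\proj j\otimes\proj j\otimes\rho_{x,j}^{B'E'}$, where Bob and Eve each hold a copy of $j$, and that every $\rho_{0,j}^{B'E'}$ is a product state. Then $\Cq=\sqrt{2/\eta}\,[D_B-\D{P_1}{P_0}]$.

(iii) If $\D{\rho_1^{BE}}{\rho_0^{BE}}=D_B$, as for physically degraded classical channels, then $\Cq=\sqrt{2/\eta}\,(D_B-D_E)$.
\end{corollary}
\begin{proof}
Part (i) combines the three results above. In (ii), $\cL$ is spanned by the states $\proj j\otimes\rho_{0,j}^{B'}$. The only freedom in $\tau\in\mathcal S_k$ is the law of the $k$ labels, and the best choice is $P_1^{\otimes k}$. Hence $D_k=k[D_B-\D{P_1}{P_0}]$, and the channel $\Lambda$ that outputs $j$ gives the matching upper bound. In (iii), take $\Lambda=\id$.
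\end{proof}

The right-hand side of~\eqref{eq:main} is the covert communication capacity with a free shared key~\cite{Wang,Bullock}, so in case (i) secrecy costs nothing.

To compare with~\cite[Theorem 1]{TB}, let $\widetilde\rho_x^{BE}$ be the states after Bob measures in a fixed basis, let $\widetilde D_B=\D{\widetilde\rho_1^B}{\widetilde\rho_0^B}\le D_B$, and let $\chi_2=\tr[(\rho_1^E)^2\sigma^{-1}]-1\ge\eta$. The forward bound there is $\sqrt{2/\chi_2}\,(\widetilde D_B-D_E)$, which~\cite{KBP} improves to $\sqrt{2/\eta}\,(D_B-D_E)$. The reverse bound assumes that $\widetilde\rho_0^{BE}$ is a product, and expanding its three terms reduces it to $\sqrt{2/\chi_2}\,\widetilde D_B$. Under that assumption $D_\star\ge\widetilde D_B$, because the measurement maps every $\tau\in\mathcal S_k$ to $(\widetilde\rho_0^B)^{\otimes k}$. Theorems~\ref{th:general} and~\ref{th:bounds} therefore contain all of these bounds.

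The gain can be arbitrarily large. Let Bob and Eve receive independent qubits, each in the state $\mathrm{diag}(1-\nu,\nu)$ if $x=0$ and $\sqrt{1-\nu}\,|0\rangle+\sqrt\nu\,|1\rangle$ if $x=1$. Then
\[
D_B=D_E=h_b(\nu),\qquad \chi_2=1,\qquad \eta=\frac{2\nu(1-\nu)}{1-2\nu}\log\frac{1-\nu}{\nu}.
\]
The forward bounds give nothing, and the reverse bound is $O(\nu\log\frac1\nu)$ as $\nu\to0$, whereas $\Cq\sim\sqrt{\nu\log\frac1\nu}$.

\section{Covert and secret key capacity against a strong adversary}

Public discussion matters most when Eve sees the pulses better than Bob does. To describe this regime, take any channel and give Eve a \emph{side detector}, which is the output $Z$ of an independent binary symmetric channel with input $x$ and crossover probability $\theta\in(0,\frac12)$. This leaves $\cL$, $D_k$, and $D_B$ unchanged. Let $\kappa_\theta$ and $\eta_\theta$ refer to the enlarged channel, whose capacity is $\sqrt{2/\eta_\theta}\,\kappa_\theta$. The following is proved in Appendix~\ref{app:strong}.

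\begin{theorem}\label{th:strong}
(i) For every $k$ there is $\theta_k>0$ such that $D_\star\le\kappa_\theta\le D_k/k$ for all $\theta\le\theta_k$. Hence $\lim_{\theta\to0}\kappa_\theta=D_\star$. If $B$ is classical, then for all $\theta\le\theta_1$,
\begin{equation}
\Cq=\sqrt{2/\eta_\theta}\ \min_{\tau\in\mathcal S_1}\D{\rho_1^B}{\tau}.
\end{equation}

(ii) For every $\theta\in(0,\frac12)$, we have $\kappa_\theta=D_B$ if and only if~\eqref{eq:free} holds.
\end{theorem}

Thus $D_\star$ is the best lower bound on $\kappa$ that depends only on $\cL$ and $\rho_1^B$. In particular, the capacity is positive against every side detector if and only if $\rho_1^B\notin\cL$.

We close with two examples that mark the limits of these formulas. The first shows that the regularization in $D_\star$ is necessary. Let $\rho_0^B=\mathrm{diag}(\frac23,\frac13)$, let $\mathsf X$ and $\mathsf Y$ be the Pauli matrices, and set
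\[
\rho_0^{BE}=\tfrac12\sum_\pm\left(\rho_0^B\pm\tfrac14\mathsf Y\right)\otimes\proj\pm,\qquad \rho_1^B=\rho_0^B+\tfrac14\mathsf X .
\]
Convexity and symmetry under complex conjugation give $D_1=D_B$. However, $\tr(\mathsf YG_t)$ is a nonzero multiple of $\sin(\frac t2\log2)$, so~\eqref{eq:free} fails and $D_\star<D_1$.

The second shows that $\kappa$ can exceed the lower bound of Theorem~\ref{th:bounds} when Eve is not strong. Let Bob and Eve receive signs that are uniform with correlation $\varrho\in(0,1)$ if $x=0$, and both equal to $+1$ if $x=1$. Then $D_\star=D_B-D_E=0$, but
\begin{equation}
\log2-6\varrho\le\kappa\le\log2-\log(1+\varrho).
\end{equation}
The upper bound is Theorem~\ref{th:bounds} with $\Lambda=\id$. The lower bound is~\eqref{eq:onoff} below with $k=1$, $p=\varrho$, and $S$ equal to Bob's sign, after bounding the last term there by the $\chi^2$ divergence, which is at most $2p^2+(p+\varrho)^2$. In this intermediate regime we have only the regularized formula of Theorem~\ref{th:general}, and we do not know whether a finite one exists. We also leave aside the unknown channels of~\cite[Theorem 2]{TB}.

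\appendix

\section{Proof of Theorem~\ref{th:general}}\label{app:general}

\subsection{Preliminaries}

Since $A$ contains $F$, expanding~\eqref{eq:kappa} gives
\begin{align}
V(\Pi)&=\HH(S|F\bE)-\HH(S|A)-\D{\rho^{F\bE}}{\unif\otimes\sigma^{\otimes k}}\label{eq:V1}\\
&=\HH(SF|\bE)-\D{\rho^{\bE}}{\sigma^{\otimes k}}-\HH(S|A)-\log|\cF|\label{eq:V2}\\
&=\II(S;A|F)-\D{\rho^{SF\bE}}{\rho^{SF}\otimes\sigma^{\otimes k}}-\D{\rho^F}{\unif}.\label{eq:V3}
\end{align}
Appendix~\ref{app:bounds}, which uses only these identities from the present appendix, shows that $\kappa\ge0$ and $V(\Pi)\le D_Bw(\Pi)$. Hence $\kappa$ is finite, and $V(\Pi)\le\kappa w(\Pi)$ also holds when $w(\Pi)=0$.

For $\alpha\in(1,2]$ and a state $\tau\succ0$ on $E$, let
\[
\HH_\alpha(Y|E)_{\rho|\tau}=\frac1{1-\alpha}\log\tr\left[\left(\tau^{\frac{1-\alpha}{2\alpha}}\rho^{YE}\tau^{\frac{1-\alpha}{2\alpha}}\right)^\alpha\right].
\]
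This is additive over tensor products and tends to $\HH(Y|E)-\D{\rho^E}{\tau}$ as $\alpha\to1$.

\begin{lemma}[Dupuis~\cite{Dupuis}]\label{lm:pa}
If $Y$ is classical and $f$ is a uniformly random function from its alphabet to a set $\mathcal C$, then
\[
\mathbb E_f\left\|\rho^{f(Y)E}-\unif\otimes\rho^E\right\|_1\le2\exp\left[\tfrac{\alpha-1}{\alpha}\left(\log|\mathcal C|-\HH_\alpha(Y|E)_{\rho|\tau}\right)\right].
\]
\end{lemma}

\subsection{Converse}

Consider an $(\epsilon,\delta,\mu)$-protocol, and let $p_t=\Pr[X_t=1]$ and $w=\sum_tp_t$. Eve's $t$-th system is in the state $\rho_{p_t}^E$. Subadditivity of entropy and convexity give
\[
\mu\ge\D{\rho^\bE}{\sigma^{\otimes T}}\ge\sum_t\D{\rho^E_{p_t}}{\sigma}\ge T\,\D{\rho^E_{w/T}}{\sigma}.
\]
Since $\mu_T/T\to0$, this forces $w/T\to0$, and then
\begin{equation}\label{eq:weight}
w\le(1+o(1))\sqrt{2T\mu_T/\eta}.
\end{equation}
Fixing the value of $R$ and putting $S=K^B$ gives a block protocol $\Pi_R$. Let $\phi=\epsilon\ell+\log2$. By Fano's inequality, $\HH(K^B|AR)$ and $\HH(K^A|K^B)$ are at most $\phi$. Averaging~\eqref{eq:V1} over $R$, we obtain
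\begin{align*}
\kappa w\ge\mathbb E\,V(\Pi_R)&\ge\HH(K^B|W\bE R)-\II(R;W\bE)-\mu-\phi\\
&=\HH(K^BR|W\bE)-r-\mu-\phi\\
&\ge\HH(K^A|W\bE)-r-\mu-2\phi\ \ge\ \ell-r-\delta-\mu-2\phi .
\end{align*}
Thus $(1-2\epsilon)(\ell-r)\le\kappa w+2\epsilon r+O(1)$. With~\eqref{eq:def} and~\eqref{eq:weight}, this proves $\Cq\le\sqrt{2/\eta}\,\kappa$.

The next lemma adapts the method of Tyagi and Watanabe~\cite{TW}. Together with~\eqref{eq:weight}, it bounds the throughput by $\sqrt{2/\eta}\,D_B$ for seeds of any length.

\begin{lemma}\label{lm:anyseed}
If $\zeta>0$ and $\zeta'=\zeta+\epsilon+\sqrt{\delta/2}<1$, then $\ell-r\le(wD_B+\log2)/(1-\zeta')+\log(1/\zeta)$.
\end{lemma}
\begin{proof}
Let $P$ be the law of $(K^A,K^B,W,R)$, and let $Q$ be its law when Bob receives $\rho_0^B$ in every slot. The relative entropy between the two corresponding joint states of Alice and Bob is initially zero. Local operations and messages do not increase it. The $t$-th channel use adds $p_tD_B$, because $X_t$ is classical. Hence $\D PQ\le wD_B$.

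Put $\lambda=e^{r-\ell}/\zeta$, which we may assume is less than one, and let $\mathcal T=\{K^A=K^B,\ Q(K^A|W,R)\le\lambda\}$. Under $Q$ the keys are independent given $(W,R)$, so $Q(\mathcal T)\le\lambda$. For each transcript, at most $e^r/\lambda=\zeta e^\ell$ key values violate the second condition for some seed. Secrecy and Pinsker's inequality then give $P(\mathcal T)\ge1-\zeta'$. By data processing, $(1-\zeta')\log(1/\lambda)\le wD_B+\log2$.
\end{proof}

\subsection{Hiding a block protocol}

For achievability, we may assume $\kappa>0$. Fix $\Pi$ of length $k$ with $V=V(\Pi)>0$ and $w=w(\Pi)$, and fix an integer $u\ge2$. For large $n$, let $q=\lceil\sqrt n\,\rceil$. A \emph{frame} consists of $m=n+(k-1)q$ slots. It uses a shared uniform label $(c,a,b)\in[u]\times[n]\times[q]$ and a shared uniform pad $P\in\cF$.

If $c\ne1$, Alice sends only zeros. If $c=1$, the parties run $\Pi$ in the slots $t_i=a+(i-1)b$, $i\in[k]$, and Alice sends zeros elsewhere. Before each slot, and once after the last, the parties send one symbol from each message alphabet of $\Pi$, in the order and direction that $\Pi$ prescribes. When a message of $\Pi$ is due, the symbol is that message encrypted with the corresponding component of $P$ as a one-time pad. All other symbols are drawn uniformly and locally. The public symbols are therefore uniform and independent of the label, of Eve's systems, and of $(F,S)$ if $c=1$ or $P$ if $c\ne1$, taken jointly.

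\begin{lemma}\label{lm:frame}
Eve's state $\rho_{\mathrm{fr}}$ in one frame satisfies
\[
\D{\rho_{\mathrm{fr}}}{\sigma^{\otimes m}}\le\frac{\eta w^2+O(1/q)}{2u(u-1)n}.
\]
\end{lemma}
\begin{proof}
Let $\omega$ be Eve's state in $\Pi$, and let $\bar\omega$ be her state in the frame given $c=1$. Then $\rho_{\mathrm{fr}}=(1-\frac1u)\sigma^{\otimes m}+\frac1u\bar\omega$. Write $g$ for the form at the appropriate tensor power of $\sigma$. By Lemma~\ref{lm:bkm}, the relative entropy is at most $g(\bar\omega-\sigma^{\otimes m})/(2u(u-1))$.

On each tensor factor, split an operator $X$ as $\tr(X)\sigma+(X-\tr(X)\sigma)$. This gives $\omega=\sum_{\mathcal I\subseteq[k]}\omega_{\mathcal I}\otimes\sigma^{\otimes\mathcal I^c}$, where the partial trace of $\omega_{\mathcal I}$ over any one of its factors vanishes. We have $\omega_\emptyset=1$ and $\omega_{\{i\}}=p_i(\rho_1^E-\sigma)$, where $p_i$ is the probability that the $i$-th input of $\Pi$ is a pulse. With $t_{\mathcal I}=\{t_i:i\in\mathcal I\}$,
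\[
\bar\omega-\sigma^{\otimes m}=\sum_{\emptyset\ne\mathcal J\subseteq[m]}\Delta_{\mathcal J}\otimes\sigma^{\otimes\mathcal J^c},\qquad
\Delta_{\mathcal J}=\sum_{|\mathcal I|=|\mathcal J|}\Pr[t_{\mathcal I}=\mathcal J]\,\omega_{\mathcal I}.
\]
The bilinear form of $g_\tau$ is $(X,X')\mapsto\tr[X'\frac{d}{ds}\log(\tau+sX)|_{s=0}]$. For the summand indexed by $\mathcal J$, this derivative acts as the identity outside $\mathcal J$. The summands indexed by $\mathcal J$ and $\mathcal J'$ are thus orthogonal if $\mathcal J'\not\subseteq\mathcal J$, and by symmetry whenever $\mathcal J'\ne\mathcal J$. It follows that $g(\bar\omega-\sigma^{\otimes m})=\sum_{\mathcal J}g(\Delta_{\mathcal J})$.

Each $\Delta_{\{t\}}$ is a nonnegative multiple of $\rho_1^E-\sigma$. The coefficients are at most $w/n$ and sum to $w$, so the singletons contribute at most $\eta w^2/n$. If $|\mathcal I|\ge2$, then $t_{\mathcal I}$ determines $(a,b)$, so $\sum_{\mathcal J}\Pr[t_{\mathcal I}=\mathcal J]^2=1/(nq)$. There are at most $2^k$ sets $\mathcal I$, and by the Cauchy--Schwarz inequality the remaining terms contribute $O(1/(nq))$.
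\end{proof}

\subsection{Recycling the seed}

Let $Y=(c,a,b,Y')$, where $Y'=(F,S)$ if $c=1$ and $Y'=P$ otherwise. Bob knows $Y$. Its entropy given Alice's data is $h/u$, where $h=\HH(S|A)$. Given $(a,b)$, the slots other than $t_1,\dots,t_k$ are independent of everything else and in the state $\sigma$. Hence
\[
\HH_\alpha(Y|E^m)_{\rho|\sigma^{\otimes m}}=\log(nq)+\HH_\alpha(cY'|E_{t_1}\cdots E_{t_k})_{\rho|\sigma^{\otimes k}} .
\]
The last term does not depend on $n$. By~\eqref{eq:V2}, it tends to $\log(u|\cF|)+(V+h)/u$ as $\alpha\to1$. Fix $0<\zeta<\min\{1,V/(3u)\}$, and fix $\alpha$ for which the term is within $\zeta$ of this limit.

A \emph{session} consists of $N_0$ frames followed by one more message. This message is a Slepian--Wolf encoding of $Y^{N_0}$, sent by Bob under a fresh one-time pad, and it takes $M=\lceil e^{N_0(h/u+\zeta)}\rceil$ values. Alice recovers $Y^{N_0}$ with error probability $e^{-\Omega(N_0)}$. This holds uniformly in $n$, because she knows the labels. The seed of a session ranges over a set $\cR$ of size $(unq|\cF|)^{N_0}M$.

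Both parties then hash $Y^{N_0}$ into $\cR\times\mathcal K$, where $|\mathcal K|=\lfloor e^{N_0(V/u-3\zeta)}\rfloor$. By our choices,
\[
\log|\cR\times\mathcal K|\le N_0\,\HH_\alpha(Y|E^m)_{\rho|\sigma^{\otimes m}}-N_0\zeta+\log2 .
\]
The transcript is uniform and independent of $Y^{N_0}$ and Eve's systems. Call the output \emph{ideal} if the parties hold the same uniform value, the transcript is uniform, and the value, the transcript, and Eve's systems are mutually independent. By Lemma~\ref{lm:pa}, for some fixed hash function the output is within trace distance $e^{-\Omega(N_0)}$ of the ideal output in which Eve holds $\rho_{\mathrm{fr}}^{\otimes N_0}$.

Take $N_0=\lceil c_0\log T\rceil$, with $c_0$ large enough that this distance is at most $T^{-6}$. A session then converts a seed into a new seed and a key in $\mathcal K$. For $n\le T$ we have $\log|\cR|=O(\log^2T)$.

\subsection{Generating the first seed}

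Suppose $\rho_1^B\notin\cL$. There is a Hermitian $\Xi$ orthogonal to $\cL$ with $\tr(\rho_1^B\Xi)>0$ and $\|\Xi\|<\frac12$. Let $U$ be the outcome of Bob's measurement $\{\frac12I\pm\Xi\}$. If $x=0$, the bit $U$ is uniform and independent of $E$. If $x=1$, it is biased.

Alice sends independent Bernoulli$(p)$ symbols in $T_0=\lceil\sqrt{T/\mu_T}\log^2T\rceil=o(T)$ slots, where $p=c_1\log^2T/T_0$. Then $T_0p^2=o(\mu_T)$, so Eve's state in these slots has relative entropy $o(\mu_T)$ to $\sigma^{\otimes T_0}$. The state $\rho_p^{UE}$ equals $\unif\otimes\sigma$ plus $p$ times a fixed traceless operator. Expanding the square gives
\[
\HH_2(U|E)_{\rho_p|\sigma}=\log2-O(p^2).
\]
Bob hashes $U^{T_0}$ with a random function into $\mathcal W_0\times\cR$, where $|\mathcal W_0|=\lfloor2^{T_0}T^{-12}/|\cR|\rfloor$, and announces the first component. By Lemma~\ref{lm:pa}, the \emph{pair} is on average within $O(T^{-6})$ of being uniform and independent of Eve.

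Alice lists the strings whose probability given her inputs is at least $T^6/|\mathcal W_0|$, and looks for one that matches the announcement. The list has at most $T^{-6}|\mathcal W_0|$ elements, so a wrong string matches with probability at most $T^{-6}$. The true string is on the list unless
\[
\sum_{t=1}^{T_0}\log\big(2P(U_t|X_t)\big)<\log\frac{2^{T_0}T^6}{|\mathcal W_0|}=O(\log^2T).
\]
The summands are independent and bounded, and they vanish when $X_t=0$. Each has variance $O(p)$ and mean $dp$ for a constant $d>0$. Choose $c_1$ so that $dpT_0$ is at least twice the threshold. Bernstein's inequality then bounds the probability of this event by $e^{-\Omega(\log^2T)}$. For some fixed hash function, the second component is therefore a seed within $O(T^{-6})$ of ideal.

\subsection{Achievability}

Choose
\[
n=\left\lceil w\sqrt{\frac{\eta T}{2u(u-1)(1-\zeta)\mu_T}}\,\right\rceil .
\]
Then $n\to\infty$, $m/n\to1$, and $T/n=\omega(\log^2T)$. Starting from a given or generated seed, run as many sessions as fit into the $T$ slots, and let Alice send zeros in any slots left over. Each session uses the seed produced by the previous one, with each party using its own copy. The sessions contain $N=(1-o(1))T/n$ frames, and the final key is the concatenation of their keys.

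Replace the outputs by ideal ones, one stage at a time. The final state is then within trace distance $O(T^{-5})$ of an ideal one. By Lemma~\ref{lm:frame}, the covertness divergence of the ideal state is at most
\[
N\,\frac{\eta w^2+o(1)}{2u(u-1)n}+o(\mu_T)\le(1-\zeta+o(1))\mu_T ,
\]
and its secrecy divergence is zero. All dimensions are $e^{O(T)}$, and $\|\log\sigma^{\otimes T}\|=O(T)$. By Fannes' inequality, both divergences change by $O(T^{-4})=o(\mu_T)$ when we return to the real state. For large $T$ we thus have an $(O(T^{-5}),O(T^{-4}),\mu_T)$-protocol with $r_T=O(\log^2T)$ and $\ell_T=(1-o(1))N(V/u-3\zeta)$. Its throughput tends to
\[
\sqrt{\frac2\eta}\,\sqrt{(1-\zeta)\left(1-\frac1u\right)}\ \frac{V-3u\zeta}{w}.
\]
Letting $\zeta\to0$, then $u\to\infty$, and optimizing over $\Pi$ completes the proof. Alice uses the public channel only if she does so in $\Pi$. \qed

\section{Proof of Theorem~\ref{th:bounds} and Proposition~\ref{pr:star}}\label{app:bounds}

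\subsection{Private operators}

Call a Hermitian operator $G$ on $k$ of Bob's systems \emph{private} if
\[
\tr_{B^k}\left[(G\otimes I)(\rho_0^{BE})^{\otimes k}\right]=\sigma^{\otimes k}.
\]
Equivalently, $\tr(XG)=\tr X$ for all $X\in\cL^{\otimes k}$. Tensor products of private operators are private. Let
\[
\gamma_k=\sup\left\{\tr\left[(\rho_1^B)^{\otimes k}\log G\right]:\ G\succ0\text{ private}\right\}.
\]
Positive private operators are quantum versions of the exact e-variables of statistics. Classical counterparts of the span criterion in Proposition~\ref{pr:star}(b) appear in that setting~\cite{ZRW} and in the study of perfect privacy~\cite{RG}. The following duality is of the type found in~\cite{GHK,FFF}. We write $\mathbb D_M$ for the measured relative entropy, which satisfies~\cite{BFT}
\begin{equation}\label{eq:bft}
\mathbb D_M(\rho\|\tau)=\sup_{G\succ0}\left[\tr(\rho\log G)+1-\tr(\tau G)\right].
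\end{equation}

\begin{lemma}\label{lm:dual}
We have $\gamma_k=\min_{\tau\in\mathcal S_k}\mathbb D_M((\rho_1^B)^{\otimes k}\|\tau)$ and $D_k-O(\log k)\le\gamma_k\le D_k$. Moreover, $D_\star=\sup_k\gamma_k/k$.
\end{lemma}
\begin{proof}
Write $\rho=(\rho_1^B)^{\otimes k}$. A private $G$ has $\tr(\tau G)=1$ on $\mathcal S_k$, so by~\eqref{eq:bft} $\gamma_k$ is at most the minimum.

For the reverse inequality, Sion's theorem lets us exchange the minimum over the compact convex set $\mathcal S_k$ with the supremum in~\eqref{eq:bft}. Given $G\succ0$, let $z=\max_{\tau\in\mathcal S_k}\tr(\tau G)$ and $G'=G/z$. Then $\tr(\rho\log G)+1-z\le\tr(\rho\log G')$. The operator $I-G'$ has nonnegative inner product with every positive semidefinite element of $\cL^{\otimes k}$. That subspace contains a positive definite element, so conic duality gives $I-G'=\Xi+Q$ with $\Xi\perp\cL^{\otimes k}$ and $Q\succeq0$. Now $G'+Q=I-\Xi$ is private, and operator monotonicity of the logarithm gives $\tr(\rho\log G')\le\gamma_k$.

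By convexity, the minimizing $\tau$ can be taken permutation invariant. By Schur--Weyl duality it then has polynomially many distinct eigenvalues, and pinching gives $\D\rho\tau\le\mathbb D_M(\rho\|\tau)+O(\log k)$. Together with $\mathbb D_M\le\mathbb D$, this proves the two bounds. The last claim follows because $\gamma_k$ is superadditive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:star}]
(a) The estimate follows from Lemma~\ref{lm:dual}. If $B$ is classical, all the operators commute, so $D_1=\gamma_1\le D_\star\le D_1$.

(b) If $\rho_1^B\in\cL$, then $D_1=0$. Otherwise choose $\Xi\perp\cL$ with $\tr(\rho_1^B\Xi)>0$. For small $s>0$, the private operator $I+s\Xi$ shows that $\gamma_1>0$.

(c) The function $\tau\mapsto\D{(\rho_1^B)^{\otimes k}}{\tau}$ is convex, and $(\rho_0^B)^{\otimes k}$ lies in the relative interior of $\mathcal S_k$. The derivative of the logarithm has the representation~\cite{SBT}
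\[
\frac{d}{ds}\log(\tau+sX)\Big|_{s=0}=\int_{\mathbb R}\beta(t)\,\tau^{-(1+it)/2}X\tau^{-(1-it)/2}\,dt,\qquad\beta(t)=\frac{\pi/2}{1+\cosh\pi t}.
\]
Hence $D_k=kD_B$ if and only if $\int\beta(t)\tr(XG_t^{\otimes k})\,dt=0$ for every traceless $X\in\cL^{\otimes k}$. Condition~\eqref{eq:free} says that every $G_t$ is private, so it implies this for all $k$.

Conversely, $D_\star=D_B$ forces $D_2=2D_B$. For traceless $X\in\cL$, the direction $X\otimes X$ gives $\int\beta(t)[\tr(XG_t)]^2dt=0$. The function $\tr(XG_t)$ is real and continuous, so it vanishes. Since also $\tr(\rho_0^BG_t)=1$, every $G_t$ is private.
\end{proof}

\subsection{A private test}

\begin{lemma}\label{lm:test}
Let $G\succ0$ be private on $k$ systems with $\gamma=\tr[(\rho_1^B)^{\otimes k}\log G]>0$, and let $0<\zeta<\frac12$. There are measurements on $nk$ of Bob's systems, with outcome $S\in\{0,1\}$, that have the following properties. If all inputs are $0$, then $S$ is independent of Eve's systems and $\Pr[S=1]=e^{-(1-2\zeta)\gamma n}$. If all inputs are $1$, then $\Pr[S=1]\to1$ as $n\to\infty$.
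\end{lemma}
\begin{proof}
Bob measures $G$ on $n$ successive groups and obtains eigenvalues $z_1,\dots,z_n\in(0,\bar z]$, where $\bar z=\|G\|>1$. Let $f(v)=\min\{1,v/\bar z\}$. He computes
\[
b_0=e^{-(1-2\zeta)\gamma n},\qquad v_i=-\log b_i,\qquad b_i=b_{i-1}\left[1+f(v_{i-1})(z_i-1)\right].
\]
By induction, $0<b_i\le b_{i-1}(1+v_{i-1})\le1$. He outputs $S=1$ with probability $b_n$.

Suppose that all inputs are $0$. Let $\sigma_z$ be Eve's unnormalized state in one group when the outcome is $z$. Then $\sum_z\sigma_z=\sigma^{\otimes k}$, and privacy gives $\sum_zz\,\sigma_z=\sigma^{\otimes k}$. Summing over $z_n$, then over $z_{n-1}$, and so on, we find
\[
\sum_{z_1,\dots,z_n}b_n\,\sigma_{z_1}\otimes\dots\otimes\sigma_{z_n}=b_0\,\sigma^{\otimes nk},
\]
which is the first claim.

Suppose that all inputs are $1$. The $z_i$ are independent with $\mathbb E\log z_i=\gamma$. Concavity of the logarithm gives
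\begin{equation}\label{eq:drift}
\mathbb E[v_i|z_1,\dots,z_{i-1}]\le v_{i-1}-\gamma f(v_{i-1}).
\end{equation}
Let $i_*$ be the first index with $v_{i_*}\le\bar z$. Up to that time, $v_i=v_0-\sum_{j\le i}\log z_j$. By the law of large numbers, $i_*\le(1-\zeta)n$ with probability tending to one.

Condition on any such history up to $i_*$. Since $v_n\ge0$,~\eqref{eq:drift} gives $\sum_{i=i_*}^{n-1}\mathbb Ef(v_i)\le\bar z/\gamma$. Since $f$ is concave and nondecreasing,~\eqref{eq:drift} also shows that $\mathbb Ef(v_i)$ is nonincreasing in $i$. Hence $\mathbb Ef(v_n)\le\bar z/(\gamma\zeta n)$. The second claim follows from $1-b_n\le\min\{1,v_n\}\le\bar zf(v_n)$.
\end{proof}

\subsection{Lower bounds}

Consider a block protocol without messages, in which Alice repeats one Bernoulli$(p)$ symbol $X$ in all $k$ slots and Bob measures. Let $P_x$ be the law of $S$ given $X=x$. When $P_0$ has full support,~\eqref{eq:holevo} and~\eqref{eq:V3} give
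\begin{equation}\label{eq:onoff}
V=p\,\D{P_1}{P_0}-\D{\rho_p^{S\bE}}{P_0\otimes\sigma^{\otimes k}},\qquad w=pk .
\end{equation}
Apply this to $nk$ slots and the test of Lemma~\ref{lm:test}. Then $\rho_0^{S\bE}=P_0\otimes\sigma^{\otimes nk}$, so the last term of $V$ is $O(p^2)$. Letting $p\to0$ gives
\[
\kappa\ge\frac{\D{P_1}{P_0}}{nk}\ge\frac{P_1(1)(1-2\zeta)\gamma n-\log2}{nk}.
\]
Let $n\to\infty$ and $\zeta\to0$, and optimize over $G$ and $k$. Lemma~\ref{lm:dual} then yields $\kappa\ge D_\star$. If $D_\star=0$, the same argument applies with a constant $S$.

For the bound $\kappa\ge D_B-D_E$, we may assume $D_B>0$. Let $0<\zeta<D_B/2$ and $p=e^{-k(D_B-2\zeta)}$. The quantum Stein lemma gives tests on $k$ systems with $P_1(1)\to1$ and $P_0(1)\le pe^{-k\zeta}$. For these tests, $\HH(S|X)=O(p)$ and $\HH(S)=(1+o(1))pk(D_B-2\zeta)$. Furthermore,
\[
\D{\rho^{S\bE}}{\rho^S\otimes\sigma^{\otimes k}}\le\D{\rho^{XS\bE}}{\rho^{XS}\otimes\sigma^{\otimes k}}=pkD_E+\II(S;\bE|X)\le pkD_E+\HH(S|X).
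\]
By~\eqref{eq:V3}, $V\ge\HH(S)-2\HH(S|X)-pkD_E$. Dividing by $pk$ and letting $k\to\infty$ and $\zeta\to0$ proves the bound.

\subsection{Upper bound}

Let $\Lambda$ be a linear map from operators on $E$ to operators on $J$ that preserves the trace and Hermiticity. Call $\Lambda$ \emph{admissible} if both operators $\rho_x^{BJ}=(\id\otimes\Lambda)(\rho_x^{BE})$ are states and
\begin{equation}\label{eq:dom}
\D{\nu^{JC}}{\Lambda(\sigma)\otimes\nu^C}\le\D{\nu^{EC}}{\sigma\otimes\nu^C}
\end{equation}
for every system $C$ and every state $\nu^{EC}$ whose image $\nu^{JC}=(\Lambda\otimes\id)(\nu^{EC})$ is a state. Quantum channels are admissible by data processing, and a trivial $J$ gives the value $D_B$. The next lemma therefore completes the proof of Theorem~\ref{th:bounds}.

\begin{lemma}\label{lm:upper}
If $\Lambda$ is admissible and $\D{\rho_1^{BJ}}{\rho_0^{BJ}}<\infty$, then every block protocol satisfies $V(\Pi)\le a(\Lambda)w(\Pi)$, where $a(\Lambda)=\D{\rho_1^{BJ}}{\rho_0^{BJ}}-\D{\rho_1^J}{\rho_0^J}$.
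\end{lemma}
\begin{proof}
Apply $\Lambda$ to Eve's systems one at a time. Alice and Bob never act on those systems. By linearity, the operator obtained after $t$ steps is the final state of $\Pi$ when its first $t$ channel uses are replaced by $x\mapsto\rho_x^{BJ}$. In particular, it is a state.

At step $t$, let $C$ consist of $S$, $F$, and all of Eve's other systems. For any state $\tau^C$,
\[
\D{\nu^{E_tC}}{\sigma\otimes\tau^C}=\D{\nu^{E_tC}}{\sigma\otimes\nu^C}+\D{\nu^C}{\tau^C},
\]
and the same identity holds for $J_t$ with the same marginal $\nu^C$. Repeated use of~\eqref{eq:dom} thus gives
\[
\D{\rho^{SF\bE}}{\rho^{SF}\otimes\sigma^{\otimes k}}\ge\D{\rho^{SFJ^k}}{\rho^{SF}\otimes\Lambda(\sigma)^{\otimes k}}\ge\II(S;J^k|F).
\]
By~\eqref{eq:V3}, $V(\Pi)\le\II(S;A|F)-\II(S;J^k|F)\le\II(S;A|FJ^k)$.

The rest is the argument behind the intrinsic information and the squashed entanglement~\cite{MW,CW}. At any moment, let $A$ be Alice's record, $B'$ Bob's memory, and $C'$ the transcript together with the systems $J_t$ produced so far. The quantity $\II(A;B'|C')$ is initially zero. By data processing and the chain rule, it does not increase under local operations or public messages. After the $t$-th channel use it becomes
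\begin{align*}
\II(A;B'B_t|C'J_t)&\le\II(AJ_t;B'|C')+\II(AB'C';B_t|J_t)\\
&=\II(A;B'|C')+\II(X_t;B_t|J_t),
\end{align*}
because $B_tJ_t$ is prepared from $X_t$, which is part of $A$. With $p_t=\Pr[X_t=1]$,~\eqref{eq:holevo} and data processing give
\[
\II(X_t;B_t|J_t)=p_ta(\Lambda)-\D{\rho_{p_t}^{BJ}}{\rho_0^{BJ}}+\D{\rho_{p_t}^J}{\rho_0^J}\le p_ta(\Lambda).
\]
Summing over $t$ proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{th:strong}}\label{app:strong}

Theorem~\ref{th:bounds} gives $D_\star\le\kappa_\theta\le D_B$. Fix $k$. We construct a map $\Lambda$ on $EZ$ with $a(\Lambda)\le D_k/k$, and then examine~\eqref{eq:dom}.

\subsection{Reduction to one copy of Bob's system}

Let $\tau_k$ attain $D_k$, and let $\tau^{(i)}\in\cL^{\otimes i}$ be its marginal on the first $i$ systems. The $k$ differences
\[
\D{(\rho_1^B)^{\otimes i}}{\tau^{(i)}}-\D{(\rho_1^B)^{\otimes(i-1)}}{\tau^{(i-1)}}
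\]
sum to $D_k$, so one of them is at most $D_k/k$. For that $i$, call the first $i-1$ systems $J'$, and put $\tau=\tau^{(i)}$ and $\omega=(\rho_1^B)^{\otimes(i-1)}$. Then
\begin{equation}\label{eq:amort}
\D{\rho_1^B\otimes\omega}{\tau^{BJ'}}-\D{\omega}{\tau^{J'}}\le D_k/k .
\end{equation}
Both terms are finite, so we may restrict $J'$ to the support of $\tau^{J'}$. Let $\lambda_0>0$ be the smallest eigenvalue of $\tau^{J'}$. By the definition of $\cL$, there are finitely many Hermitian operators $O_j$ on $E$ and $M_j$ on $J'$ with
\[
\tau^{BJ'}=\sum_j\tr_E\left[(I\otimes O_j)\rho_0^{BE}\right]\otimes M_j .
\]

\subsection{The auxiliary eavesdropper}

Let $J$ be $J'$ with one extra dimension, and let $\pi$ be the projector onto that dimension. Put $M_j'=M_j-\tr(M_j)\pi$ and $\varphi(z)=(z-\theta)/(1-2\theta)$, so that $\varphi(Z)$ has mean $x$ under input $x$. For $\varepsilon\in(0,\frac12]$ with $\varepsilon\tau^B\preceq\rho_0^B$, define
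\[
\Lambda(X\otimes\proj z)=\tr(X)\left[\pi+\varphi(z)(\omega-\pi)\right]+\varepsilon(1-\varphi(z))\sum_j\tr(O_jX)M_j',
\]
and let $\Lambda$ vanish on operators that are off-diagonal in $Z$. This map preserves the trace and Hermiticity, and it produces the states
\[
\rho_0^{BJ}=(\rho_0^B-\varepsilon\tau^B)\otimes\pi+\varepsilon\tau^{BJ'},\qquad\rho_1^{BJ}=\rho_1^B\otimes\omega .
\]
In $a(\Lambda)$, the two terms $\log(1/\varepsilon)$ cancel. Thus $a(\Lambda)$ equals the left-hand side of~\eqref{eq:amort}.

Let $\sigma'=\sigma\otimes\mathrm{diag}(1-\theta,\theta)$. Let $\nu^{EZC}$ be a state whose image $\nu^{JC}$ is a state, and restrict $C$ to the support of $\nu^C$. Put
\[
\Delta=\nu^{EZC}-\sigma'\otimes\nu^C,\qquad \Delta_O=\tr_{EZ}[(O\otimes I)\Delta],\qquad d=\D{\nu^{EZC}}{\sigma'\otimes\nu^C}.
\]
Since $\Delta_I=0$,
\[
\nu^{JC}-\Lambda(\sigma')\otimes\nu^C=(\omega-\pi)\otimes\Delta_{\varphi}+\varepsilon\sum_jM_j'\otimes\Delta_{O_j\otimes(1-\varphi)} .
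\]
The event $Z=1$ has innocent probability $\theta$, and $|1-\varphi|\le1/(1-2\theta)$. Lemma~\ref{lm:pinsker} therefore gives
\[
g_{\nu^C}(\Delta_\varphi)\le\frac{d}{(1-2\theta)^2\psi(\theta)},\qquad
g_{\nu^C}\big(\Delta_{O_j\otimes(1-\varphi)}\big)\le\frac{8\|O_j\|^2d}{(1-2\theta)^2}.
\]
We also have $\Lambda(\sigma')=(1-\varepsilon)\pi+\varepsilon\tau^{J'}\succeq\varepsilon\lambda_0I$ and $g_{I\otimes\nu^C}(M\otimes X)=\tr(M^2)\,g_{\nu^C}(X)$. By Lemma~\ref{lm:bkm} and the triangle inequality for $\sqrt g$,
\begin{equation}\label{eq:Gamma}
\D{\nu^{JC}}{\Lambda(\sigma')\otimes\nu^C}\le\Gamma d,\qquad
\Gamma=\frac{c_2}{(1-2\theta)^2}\left(\frac1{\sqrt{\varepsilon\psi(\theta)}}+\sqrt\varepsilon\right)^2 ,
\end{equation}
where $c_2$ depends only on $\lambda_0$, the $O_j$, and the $M_j$.

\subsection{Conclusion}

Recall that $\psi(\theta)\to\infty$ as $\theta\to0$. Choosing first $\varepsilon$ and then $\theta_k$ small enough gives $\Gamma\le1$ for all $\theta\le\theta_k$. Then $\Lambda$ is admissible, and Lemma~\ref{lm:upper} gives $\kappa_\theta\le D_k/k$. With Proposition~\ref{pr:star}(a), this proves (i).

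For (ii), condition~\eqref{eq:free} is sufficient by Proposition~\ref{pr:star}(c). If it fails, choose $k$ with $D_k/k<D_B$. For the given $\theta$, take any allowed $\varepsilon$ and put $\lambda=\min\{1,1/\Gamma\}>0$. Let $\Lambda'(X)=\lambda\Lambda(X)\oplus(1-\lambda)\tr X$, which erases the output of $\Lambda$ with probability $1-\lambda$. This multiplies the left-hand side of~\eqref{eq:Gamma} by $\lambda$, so $\Lambda'$ is admissible. By Lemma~\ref{lm:upper},
\[
\kappa_\theta\le a(\Lambda')=\lambda a(\Lambda)+(1-\lambda)D_B<D_B .
\]
This completes the proof. \qed

\section{Technical lemmas}

The first lemma is a standard comparison; see Gao and Rouz\'e~\cite{GR}.

\begin{lemma}\label{lm:bkm}
If $0\prec\tau\preceq c\tau'$, then $g_{\tau'}\le c\,g_\tau$. For states $\rho$ and $\tau\succ0$,
\begin{equation}\label{eq:taylor}
\D\rho\tau=\int_0^1(1-s)\,g_{(1-s)\tau+s\rho}(\rho-\tau)\,ds\le g_\tau(\rho-\tau).
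\end{equation}
If in addition $\rho\succeq c'\tau$ with $0<c'\le1$, then $\D\rho\tau\le g_\tau(\rho-\tau)/(2c')$.
\end{lemma}
\begin{proof}
The first claim holds because inversion is operator decreasing and $g_{c\tau}=g_\tau/c$. The equality is Taylor's formula for $s\mapsto\D{(1-s)\tau+s\rho}{\tau}$, whose value and derivative vanish at $0$. The two upper bounds follow from the first claim, since $(1-s)\tau+s\rho$ dominates $(1-s)\tau$ and $c'\tau$, respectively.
\end{proof}

\begin{lemma}\label{lm:pinsker}
Let $\sigma\succ0$ be a state on $E$, and let $\nu^{EC}$ be a state with $\nu^C\succ0$. Put $\Delta_O=\tr_E[(O\otimes I)(\nu^{EC}-\sigma\otimes\nu^C)]$ and $d=\D{\nu^{EC}}{\sigma\otimes\nu^C}$. If $0\preceq Q\preceq I$ and $\theta=\tr(Q\sigma)>0$, then
\[
g_{\nu^C}(\Delta_Q)\le\frac d{\psi(\theta)},\qquad\psi(\theta)=\int_0^1\frac{1-s}{\theta+(1-\theta)s}\,ds .
\]
Here $\psi\ge\frac12$, and $\psi(\theta)\to\infty$ as $\theta\to0$. For every Hermitian $O$, we have $g_{\nu^C}(\Delta_O)\le8\|O\|^2d$.
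\end{lemma}
\begin{proof}
The case $Q=I$ is trivial. Otherwise, measure $\{Q,I-Q\}$, use data processing and the equality in~\eqref{eq:taylor}, and keep only the block of the outcome $Q$. With $\nu_Q=\tr_E[(Q\otimes I)\nu^{EC}]\preceq\nu^C$, this gives
\[
d\ge\int_0^1(1-s)\,g_{(1-s)\theta\nu^C+s\nu_Q}(\Delta_Q)\,ds\ge\psi(\theta)\,g_{\nu^C}(\Delta_Q),
\]
where the second step uses the first claim of Lemma~\ref{lm:bkm}. The properties of $\psi$ follow from $\theta+(1-\theta)s\le1$ and monotone convergence. For the last claim, write $O=\|O\|(2Q-I)$, so that $\Delta_O=2\|O\|\Delta_Q$.
\end{proof}

\end{document}
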